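\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbf{R}}

\title{\textbf{A short proof of the blow-down theorem for the power-of-mean curvature flow}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
S.~Chen proved that, for $\alpha>\frac12$, every entire convex translating solution of the $H^{\alpha}$-flow over the plane blows down to $\frac{1}{1+\alpha}|x|^{1+\alpha}$. We give a short, self-contained proof. One explicit barrier replaces Wang's induction over dyadic levels, and no convergence theorem for curve flows is used. We also recover Chen's classification of entire ancient curve flows, and we prove his symmetry theorem without its hypothesis on the Hessian.
\end{abstract}

\section{\textbf{Introduction}}

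Wang \cite{Wang} showed that entire convex translators of the mean curvature flow in $\R^3$ are rotationally symmetric, and that shrinking circles are the only convex ancient curve shortening flows which sweep the plane. Chen \cite{Chen} extended this theory to motion with speed $H^\alpha$, $\alpha>\frac12$. His results are the starting point of the classification of ancient $\kappa^\alpha$-flows in \cite{BCN}.

Both papers rest on a growth estimate, obtained by showing that a solution with one thin level set lives in a strip. This is done by an induction which bounds the increase of the width between the levels $2^k$ and $2^{k+1}$. The later proofs known to us keep the induction: see \cite{BLT, BLL} for the mean curvature flow, Sheng and Zhu \cite{SZ} for speeds of degree one, and Wang and Zhu \cite{WZ} for the Gauss curvature flow. To identify the blow-down, Chen then uses Andrews' theorem that convex curves shrink to round points \cite{An98, An03}, together with an exponential rate of convergence. The proof below needs none of these ingredients.

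Fix a real number $\alpha>\frac12$ and put $p=1/\alpha\in(0,2)$. For $\sigma\in[0,1]$ we study, in $\R^2$, the equation
\begin{equation}\label{eq}
L_\sigma u:=W^{p}\,\mathrm{div}\frac{Du}{W}
=W^{p-1}\Big(\delta_{ij}-\frac{u_iu_j}{W^2}\Big)u_{ij}=1,
\end{equation}
where $W=\sqrt{\sigma+|Du|^2}$. For $\sigma=1$ it says that the graph of $u$ translates under the $H^\alpha$-flow. For $\sigma=0$ it says that the curves $\{u=-t\}$ move with speed $\kappa^\alpha$, which is the generalized curve shortening flow. Solutions are smooth if $\sigma>0$. If $\sigma=0$, we ask that the set of minimum points of the convex function $u$ have empty interior, and that $u$ be a smooth solution outside it. This includes all convex viscosity solutions (Remark 2).

\begin{theorem}
If $u$ is an entire convex solution of \eqref{eq}, then
$$u_h(x)=h^{-1}u(h^{\frac1{1+\alpha}}x)\longrightarrow \frac{|x|^{1+\alpha}}{1+\alpha}$$
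locally uniformly as $h\to\infty$.
\end{theorem}

\begin{theorem}
Let $u$ be as in Theorem 1. If $\sigma=0$, then $u(x)=u(x_0)+\frac1{1+\alpha}|x-x_0|^{1+\alpha}$ for some $x_0$. If $\sigma\in(0,1]$, then $u$ is rotationally symmetric about some point.
\end{theorem}

\begin{corollary}
Shrinking circles are the only compact convex ancient solutions of the generalized curve shortening flow that sweep $\R^2$.
\end{corollary}

\emph{Remark 1.} These results are due to Chen, except that the second part of Theorem 2 is proved in \cite{Chen} under a growth condition on $D^2u$. Both theorems fail for $\alpha\le\frac12$, as he observes.

The new step is the proof of the growth estimate (Lemmas 1--3). We construct a supersolution which grows linearly along a strip and is infinite on its edges. We then look at a single sublevel set, the one whose inradius is a given constant. As in \cite{Wang, Chen}, this set is long if its level is high. The barrier then carries its width down to a bounded level in one step.

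The remaining steps adapt known ideas. The blow-down is identified by a form of the entropy of Firey \cite{Firey} and Andrews, Guan and Ni \cite{AGN}, which we apply directly to the level curves of $u$. Choi and Sun \cite{CS} used this entropy for ancient curve flows, and limits are taken by weak convergence of area measures in \cite[Proposition 2.1]{WZ}. For smooth curves Lemma 4 is due to Abresch and Langer \cite{AL} when $\alpha=1$, and to Andrews \cite{An03} in general. Our proof of it uses the operator $\partial_\theta^2+4$, as do \cite{DHS, Mi}. The symmetry proof is a version of the neck improvement argument of Brendle and Choi \cite{BC}; see also \cite{Has, Her, CLV}.

Section 2 proves Theorem 1 and the first part of Theorem 2, using only calculus and basic facts on convex sets \cite{Sch}. Section 3 deduces Corollary 1, and Section 4 proves the second part of Theorem 2.

\section{\textbf{Proof of Theorem 1}}

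Write $\Omega_h=\{u\le h\}$ and $\Gamma_h=\{u=h\}$. If $\kappa\geq0$ is the curvature of a level curve and $\gamma$ is its outer unit normal, then \eqref{eq} reads
\begin{equation}\label{level}
\kappa|Du|+\sigma W^{-2}u_{\gamma\gamma}=W^{1-p}.
\end{equation}
The equation is invariant under rigid motions and addition of constants. The function
$$u^R(x)=R^{-1-\alpha}u(Rx)$$
solves it with $\sigma R^{-2\alpha}$ in place of $\sigma$. In this section $c$ and $C$ are positive constants depending only on $\alpha$, and in Lemma 1 also on $\lambda$.

\begin{lemma}
For each $\lambda\ge1$ there are $K\ge1$ and a function $\psi\ge\lambda|x_1|$, finite in the strip $\{|x_2|<K\}$ and equal to $+\infty$ outside it, with the following property. Let $u$ be an entire convex solution of \eqref{eq}, for any $\sigma\in[0,1]$, and let $D$ be compact. If $u\le\psi$ on $\partial D$, then $u\le\psi$ in $D$.
\end{lemma}

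\begin{proof}
In the strip $\{|x_2|<1\}$ let
$$\Psi_0=\lambda\Big(G+\sqrt{x_1^2+G^2}\Big),\qquad G=\exp\frac1{1-x_2^2}.$$
This function is convex and has compact sublevel sets. Its only critical point is a nondegenerate minimum at the origin, with value $m$, say. We flatten the minimum by setting $\Psi=\chi(\Psi_0)$. Here $\chi$ is smooth, $\chi(t)\ge t$ with equality for large $t$, $\chi'>0$ on $(m,\infty)$, and $\chi(t)=m+1+(t-m)^n$ near $m$, for an integer $n\ge1+\alpha$.

We claim that $L_\sigma\Psi\le C$ for $x\neq0$. Near the origin $|D\Psi|$ is comparable to $|x|^{2n-1}$ and $|D^2\Psi|\le C|x|^{2n-2}$, so $L_\sigma\Psi\le C(1+|x|^{p(2n-1)-1})\le C$. The claim therefore holds on every compact subset of the strip. Outside a large one, $\Psi=\Psi_0$, and $|x_1|\ge1$ or $|x_2|\ge\frac12$. Since $|G'|+G''\le C_\varepsilon G^{1+\varepsilon}$ for every $\varepsilon>0$, and $3-p>1$, we have there
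$$|\Psi_1|\le\lambda,\qquad \Psi_{11}\le\lambda/G,\qquad \Psi_{22}\le CG^{3-p},\qquad cG\le W\le CG^{3-p},$$
with $W^2=\sigma+|D\Psi|^2$. The Hessian and the coefficient matrix in \eqref{eq} are both nonnegative, so the mixed terms are bounded by the diagonal ones. Hence
$$L_\sigma\Psi\le2W^{p-2}\cdot W\Psi_{11}+2(1+\lambda^2)W^{p-3}\Psi_{22}\le C,$$
as claimed. For large $K$, the function $\psi(x)=K\Psi(x/K)$ thus satisfies $L_\sigma\psi\le C/K<1$ except at its critical point.

Suppose that $u\le\psi$ on $\partial D$ but not in $D$. Then the continuous function $e^{u-\psi}$ has a larger maximum on $D$ than on $\partial D$. This persists under small translations of $\psi$, so we may assume that the critical point of $\psi$ is not a minimum point of $u$. At an interior maximum of $u-\psi$ the convex function $u$ is differentiable, and $Du=D\psi\ne0$. There $1=L_\sigma u\le L_\sigma\psi<1$, a contradiction.
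\end{proof}

Let $r_0=2K$, where $K$ corresponds to $\lambda=1$.

\begin{lemma}
The sublevel sets of an entire convex solution $u$ are compact. If $\min u=0$ and $\Omega_h$ contains a disc of radius $r>0$, with $r\ge r_0\sigma^{p/2}$, then $\operatorname{diam}\Omega_h\le C(r+hr^{-\alpha})$.
\end{lemma}

\begin{proof}
Let $R\ge\sigma^{p/2}$ be positive, and suppose that $u\le h$ on a rectangle with center $z$ and sides $2\ell$ and $r_0R$. Take $\psi$ with $\lambda=1$, centered at $z/R$ and aligned with the rectangle. Then $u^R\le\psi+R^{-1-\alpha}h-\ell/R$ on the boundary of the rescaled rectangle. By Lemma 1,
\begin{equation}\label{rect}
u(z)\le h-R^\alpha\ell+CR^{1+\alpha}.
\end{equation}

If a sublevel set is unbounded, it contains a ray, say in the direction $e_1$. Then $u$ is nonincreasing in $x_1$, so it is bounded above on $\{x_1\ge0,\ |x_2|\le r_0R\}$. By \eqref{rect}, $u(\ell,0)+R^\alpha\ell$ is bounded above as $\ell\to\infty$, for every $R\geq1$. This is impossible, since $u$ lies above an affine function.

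For the second assertion, take a point of $\Omega_h$ at distance $d$ from the center of the disc. The convex hull of the point and the disc contains a rectangle with sides $d/2$ and $r$. Now \eqref{rect}, with $R=r/r_0$ and $u(z)\ge0$, gives $d\le C(r+hr^{-\alpha})$.
\end{proof}

From now on we normalize $u(0)=\min u=0$. Convexity then gives
\begin{equation}\label{conv}
u\le x\cdot Du,\qquad \Omega_h\subset\Omega_{h'}\subset\tfrac{h'}{h}\,\Omega_h\quad(0<h<h').
\end{equation}

\begin{lemma}
For all large $h$, and for all $h>0$ if $\sigma=0$, the set $\Omega_h$ contains a disc of radius $ch^{\frac1{1+\alpha}}$ and has diameter at most $Ch^{\frac1{1+\alpha}}$.
\end{lemma}

\begin{proof}
It suffices to show that $\Omega_C$ contains a disc of radius $c$. Applied to $u^R$ this gives the first assertion, and Lemma 2 then gives the second.

The inradius of $\Omega_h$ is continuous in $h$ and vanishes at $h=0$. It tends to infinity because $u$ is entire. Choose $T$ so that $\Omega_T$ has inradius $r_0$. We may assume that $T$ exceeds any given constant, since otherwise there is nothing to prove. The least width of a planar convex body is at most three times its inradius. By this and Lemma 2, after a rotation,
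$$\Omega_T\subset[-CT,CT]\times[-3r_0,3r_0].$$

\emph{Step 1: $\Omega_T$ is long on both sides of the origin.} Let $P^\pm$ maximize $\pm x_1+x_2^2$ on $\Omega_T$. At $P^\pm$ the curve $\Gamma_T$ touches a parabola from inside, so $\kappa\ge c$, and \eqref{level} gives $|Du|\le C$. Thus $Du(P^\pm)=\mu^\pm(\pm1,2P_2^\pm)$ with $0<\mu^\pm\le C$. By \eqref{conv}, $T\le\mu^\pm(\pm P_1^\pm+18r_0^2)$. Hence $\pm P_1^\pm\ge cT$, and by convexity
\begin{equation}\label{spine}
u\le C|x_1|\quad\text{on the broken line }\Lambda=[P^-,0]\cup[0,P^+].
\end{equation}

\emph{Step 2: $\Omega_T$ is wide near the origin.} Write $\Omega_T=\{f^-(x_1)\le x_2\le f^+(x_1)\}$. The domain of $f^\pm$ contains $[-cT,cT]$ and lies in $[-CT,CT]$. The function $f^+-f^-$ is concave, nonnegative, and somewhere at least $2r_0$. So $f^+(0)-f^-(0)\ge4b$ for a constant $b=b(\alpha)\in(0,1)$. After a reflection, $f^+(0)\ge2b$. Since $f^+$ is concave and $|f^+|\le3r_0$, there is $\lambda=\lambda(\alpha)\geq1$ such that
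$$f^+\ge b\quad\text{for }|x_1|\le T/\lambda.$$
We take $\lambda$ larger than the constant in \eqref{spine}, and so large that $T/\lambda\le|P_1^\pm|$.

\emph{Step 3: comparison.} Take $\psi$ from Lemma 1 for this $\lambda$, and move it vertically until the upper edge of its strip is $\{x_2=b\}$. Let $D$ be the part of $\Omega_T\cap\{|x_1|\le T/\lambda\}$ lying on or above $\Lambda$. On the bottom of $D$ we have $u\le\lambda|x_1|\le\psi$. On its vertical sides $u\le T\le\psi$. On its top $\psi=+\infty$. Therefore
$$u(0,b/2)\le\psi(0,b/2)\le C.$$
Also $u(P^+/T)\le1$. So $\Omega_C$ contains the triangle with vertices $0$, $(0,b/2)$ and $P^+/T$. This triangle has area at least $c$ and diameter at most $C$, so it contains a disc of radius $c$.
\end{proof}

Recall that if $s(\theta)$ is the support function of a planar convex body, then $s''+s$ is a nonnegative measure on $S^1$, the image of arc length under the Gauss map. In the next lemma the origin may lie on the boundary of the body.

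\begin{lemma}
Let $s\ge0$ be the support function of a compact convex set with nonempty interior. If $s^p(s''+s)=1$ in the sense of measures, then $s\equiv1$.
\end{lemma}

\begin{proof}
The zeros of $s$ are the outer normals at the origin, so they form an arc, possibly empty. By the equation this arc has measure zero, so $s$ has at most one zero. Elsewhere $s$ is a smooth solution of $s''+s=s^{-p}$, and hence is even about each critical point.

Suppose that $s$ is not constant, and put its maximum at $\theta=0$. Then $s''(0)<0$, by uniqueness for the ODE. Let $(0,\ell)$ be the maximal interval on which $s>0$ and $s'<0$. By evenness $\ell\le\pi$. If $\ell=\pi$, then $s''+s$ consists of a density increasing in $|\theta|$ and possibly a mass at $\pi$. This contradicts $\int\cos\theta\,(s''+s)=0$. So $\ell<\pi$, whence $s(\ell)=s(-\ell)>0$ and $s'(\ell)=0$. Thus $s$ has least period $2\ell<2\pi$, and so $\ell\le\pi/2$.

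The function $g=ss'$ vanishes at $0$ and $\ell$, and the ODE gives $g''+4g=(3-p)s^{-p-1}g$. Therefore
$$\int_0^\ell(4g^2-g'^2)=(3-p)\int_0^\ell s^{-p-1}g^2>0.$$
This contradicts Wirtinger's inequality $\int_0^\ell g'^2\ge(\pi/\ell)^2\int_0^\ell g^2$.
\end{proof}

\begin{proof}[Proof of Theorem 1 and the first part of Theorem 2]
For $R=e^\tau$ let $E_\tau=\{u^R\le\frac1{1+\alpha}\}$. We consider large $\tau$, or all $\tau\in\R$ if $\sigma=0$. By Lemma 3, $E_\tau$ contains a disc of radius $c$ and lies in the disc $B_C$. On $\partial E_\tau$ let $d\xi$ be arc length, $s=x\cdot\gamma$ the support function, and $F=1/|Du^R|$. By \eqref{conv},
\begin{equation}\label{F}
0<F\le(1+\alpha)s\le C.
\end{equation}
Since $\partial_\tau u^R=x\cdot Du^R-(1+\alpha)u^R$, the outer normal velocity of $\partial E_\tau$ is $F-s$. Define
$$J(\tau)=\int_{S^1}\Phi(s)\,d\theta-|E_\tau|,\qquad\Phi(s)=\int_1^st^{-p}\,dt.$$
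Then $J$ is locally Lipschitz and $J\le C$. As $d\theta=\kappa\,d\xi$,
\begin{equation}\label{J}
J'=\int_{\partial E_\tau}(\kappa s^{-p}-1)(F-s)\,d\xi\ \ge\ c\,\mathcal D-C\,\mathcal E,
\end{equation}
where
$$\mathcal D=\int_{\partial E_\tau}(F-s)^2\,d\xi,\qquad
\mathcal E=\int_{\partial E_\tau}F^{-p/2}\,|\kappa-F^p|\,d\xi.$$
To see the inequality, write $\kappa=F^p+(\kappa-F^p)$. By \eqref{F} and $p<2$, we have $((F/s)^p-1)(F-s)\ge c(F-s)^2$ and $s^{-p}|F-s|\le Cs^{1-p}\le CF^{-p/2}$.

\emph{The error $\mathcal E$ is integrable.} If $\sigma=0$, then $\mathcal E=0$. If $\sigma>0$, then \eqref{level} for $u^R$ and \eqref{F} give
$$\mathcal E\le Ce^{-2\alpha\tau}\big(1+I(\tau)\big),\qquad I(\tau)=\int_{\partial E_\tau}F^{3-p/2}\Delta u^R\,d\xi.$$
Fix $\tau_0$ and let $v=u^{R_0}$ with $R_0=e^{\tau_0}$. For $\tau\in[\tau_0,\tau_0+1]$ the curves $e^{\tau-\tau_0}\partial E_\tau$ are level curves of $v$. They fill a region $A\subset B_C$ on which $|Dv|\ge c$. By the coarea formula,
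$$\int_{\tau_0}^{\tau_0+1}I\,d\tau\le C\int_A|Dv|^{\frac p2-2}\Delta v\,dx
\le C\sum_{i=1}^2\int_{B_C}(1+|v_i|)^{\frac p2-2}v_{ii}\,dx\le C.$$
In the last step we integrated first in $x_i$ and used $\frac p2-2<-1$. Hence $\int^\infty\mathcal E\,d\tau<\infty$, and then $\int^\infty\mathcal D\,d\tau<\infty$ by \eqref{J}.

\emph{The sets $E_\tau$ tend to the unit disc.} By Blaschke's selection theorem it is enough to identify the Hausdorff limit $E$ of a sequence $E_{\tau_k}$ with $\tau_k\to\infty$. Since $\mathcal D+\mathcal E$ is integrable, we can change $\tau_k$ by $o(1)$ so that $(\mathcal D+\mathcal E)(\tau_k)\to0$. By \eqref{conv} this does not change $E$. The quantities $F$, $s$ and the length are bounded, so $\int|\kappa-s^p|\,d\xi\to0$. Thus $s^p(s''+s)\to1$ as measures on $S^1$. The support functions converge uniformly, and so the measures $s''+s$ converge weakly. Lemma 4 now shows that $E=\overline B_1$.

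Every distant point $x$ lies on $R\,\partial E_\tau$, where $R^{1+\alpha}=(1+\alpha)u(x)$. Hence
$$u(x)=(1+o(1))\frac{|x|^{1+\alpha}}{1+\alpha}\quad\text{as }|x|\to\infty.$$
This statement does not depend on our normalization, and it gives Theorem 1.

\emph{The case $\sigma=0$.} Now $J$ is nondecreasing on $\R$. It is also bounded below, because $\Phi(s)\ge-s^{-p}$ and $\int s^{-p}d\theta=\int(F/s)^pd\xi\le C$. So $\mathcal D$ is integrable on $\R$, and the argument above shows that $E_\tau\to\overline B_1$ as $\tau\to-\infty$ too. Then $J$ has the same limit at both ends, and is constant. By \eqref{J} the velocity $F-s$ vanishes. Thus $E_\tau=\overline B_1$ for all $\tau$, that is, $u=\frac1{1+\alpha}|x|^{1+\alpha}$.
\end{proof}

The following remark and Section 4 use two standard interior estimates for bounded solutions of linear uniformly parabolic equations \cite{Lieb}. Bounded coefficients give a H\"older bound (Krylov--Safonov). Coefficients bounded in $C^{\beta,\beta/2}$ give a $C^{2+\beta,1+\beta/2}$ bound (Schauder).

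\medskip
\emph{Remark 2.} An entire convex viscosity solution is a solution in our sense. For $\sigma>0$ this is interior elliptic regularity, since $u$ is locally Lipschitz. Let $\sigma=0$. Then $u$ is not constant on any open set, and Lemma 1 tests it only where $D\psi\ne0$, so Lemmas 1 and 2 apply. Let $s(\theta,h)$ be the support function of $\Omega_h$, $h>\min u$. As $u$ is convex and locally Lipschitz, the difference quotients of $s$ in $h$ lie locally between positive constants. A test function $\varphi$ for $s$ with $\varphi_{\theta\theta}+\varphi>0$ describes a local foliation by convex arcs, whose level function touches $u$ from the opposite side. Hence $s_{\theta\theta}+s=s_h^{-p}$ in the viscosity sense. (If $\varphi_{\theta\theta}+\varphi\le0$, a test from below is trivial, and to a test from above one adds a multiple of $(\theta-\theta_0)^2$.) This equation is locally uniformly parabolic in the time $-h$. The Krylov--Safonov estimate for difference quotients makes $s_h$ H\"older continuous, the equation does the same for $s_{\theta\theta}$, and Schauder's estimate gives smoothness. So $u$ is smooth off its minimum set.

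\section{\textbf{Proof of Corollary 1}}

We only need to check that the arrival time is convex. This is the Harnack inequality of Chow \cite{Chow} and Andrews \cite{An94}, whose proof for curves we recall. We use the fact that a closed convex curve moving with speed $\kappa^\alpha$ shrinks to a point in finite time, and remains smooth and positively curved if it starts so \cite{An98}.

For a positively curved solution starting at time $t_0$, let $s(\theta,t)$ be the support function and $F=-s_t=(s_{\theta\theta}+s)^{-\alpha}$. Then $q=F_t/F=\alpha F^p(F_{\theta\theta}+F)$ satisfies
$$q_t=\alpha F^p(Fq_{\theta\theta}+2F_\theta q_\theta)+(1+p)q^2.$$
By the maximum principle $q\ge-1/((1+p)(t-t_0))$. Equivalently, $s$ is a concave function of $(t-t_0)^{1/(1+\alpha)}$. This property passes to weakly convex solutions, which by comparison and scaling are limits of positively curved ones. For an ancient solution we let $t_0\to-\infty$, and find that $s$ is concave in $t$.

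Let the solution become extinct at $t=0$. Then
$$\{(x,h):\ h\ge0,\ \ x\cdot(\cos\theta,\sin\theta)\le s(\theta,-h)\text{ for all }\theta\}$$
is the epigraph of a convex function $u$, and $\Gamma_h$ is the curve at time $-h$. If the curves sweep the plane, then $u$ is entire and hence locally Lipschitz. The speed is therefore positive, and $u$ is a smooth solution of $L_0u=1$ away from the extinction point. By the first part of Theorem 2, the curves are circles. \qed

\medskip
\emph{Remark 3.} The strip alternative of \cite{Chen} also follows for compact ancient solutions with positive curvature. For these the sets $\Omega_h$ are compact subsets of the open swept region, and Section 2 needs entireness only to know that their inradius is unbounded. So either the solution is a shrinking circle, or the inradius is bounded and the solution lies in a strip.

\section{\textbf{Proof of the second part of Theorem 2}}

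Let $\sigma>0$ and $u(0)=\min u=0$, and let $(r,\phi)$ be polar coordinates. By Theorem 1 and convexity, $u^R\to U=\frac1{1+\alpha}r^{1+\alpha}$ in $C^1_{\rm loc}$ as $R\to\infty$. Let $\mathcal V$ be the span of $1$, $u_1$, $u_2$ and $u_\phi$. These functions come from symmetries of \eqref{eq}, so they solve its linearization. That equation is elliptic and has no zeroth order term, so every $v\in\mathcal V$ obeys the maximum principle.

\begin{lemma}
Let $R_k\to\infty$, and let $v_k\in\mathcal V$ satisfy $|v_k|\le1$ in $B_{R_k}$. Then a subsequence of $v_k(R_k\,\cdot)$ converges locally uniformly in $B_1\setminus\{0\}$ to
$$v=\sum_{n\in\mathbf Z}c_nr^{\alpha n^2}e^{in\phi},\qquad|c_n|\le1.$$
\end{lemma}

\begin{proof}
We add a variable, as in the introduction of \cite{Chen}. Put $\varepsilon_k=\sqrt\sigma R_k^{-\alpha}$ and $W^2=\varepsilon_k^2+|Du^{R_k}|^2$. The convex surfaces
$$\{(x,z)\in\R^3:\ u^{R_k}(x)=\varepsilon_kz-t\}$$
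have mean curvature $H=W^{-p}$ and move inward with speed $W^{-1}=H^\alpha$. Write them as $r=f_k(\phi,z,t)$. All bounds below hold on compact subsets of $\{t<0\}$, uniformly for large $k$. We have $f_k\to f_\infty=(-(1+\alpha)t)^{1/(1+\alpha)}$ in $C^1$, and $H$ lies between positive constants. The principal curvatures lie in $[0,H]$, so $\nabla^2f_k$ is bounded, where $\nabla=(\partial_\phi,\partial_z)$.

The flow has the form
$$f_t=-\omega H^\alpha,\qquad H=b-A^{ij}f_{ij},$$
where $\omega>0$, $b$ and $(A^{ij})>0$ are smooth functions of $(f,\nabla f)$. Its linearization at $f_k$ is thus uniformly parabolic with bounded coefficients, and is solved by $\partial_tf_k$ and $\nabla f_k$. By the Krylov--Safonov estimate these functions are uniformly H\"older continuous, and so is $H=(-\partial_tf_k/\omega)^p$. Schauder's estimate for $f_t=\omega H^{\alpha-1}(A^{ij}f_{ij}-b)$ now bounds $f_k$ in $C^{2+\beta,1+\beta/2}$. Hence the linearized equations have uniformly H\"older coefficients, and they converge to the linearization at $f_\infty$,
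\begin{equation}\label{lin}
w_t=\alpha f_\infty^{-1-\alpha}\big(w_{\phi\phi}+w+f_\infty^2w_{zz}\big).
\end{equation}

Let $w_k=v_k(R_kx)/\partial_ru^{R_k}(x)$, evaluated at $x=f_ke^{i\phi}$. This is the variation of $f_k$ under a combination of a time shift, a translation and a rotation, so it solves the linearized equation. It is locally uniformly bounded for $-\frac1{1+\alpha}<t<0$, and $\partial_zw_k=-\varepsilon_k\partial_tw_k$. By Schauder's estimate a subsequence converges to a solution $w$ of \eqref{lin} which does not depend on $z$. Using $r=f_\infty(t)$ as a variable, we get $v_k(R_k\,\cdot)\to v=r^\alpha w$, and \eqref{lin} becomes
$$rv_r+\alpha v_{\phi\phi}=0\qquad(0<r<1).$$
So the $n$th Fourier coefficient of $v$ is $c_nr^{\alpha n^2}$. Since $|v|\le1$, letting $r\to1$ gives $|c_n|\le1$.
\end{proof}

\begin{proof}[Proof of the second part of Theorem 2]
Let
$$N(R)=\min_{a\in\R,\ b\in\R^2}\ \max_{\overline B_R}\,|u_\phi-a-b\cdot Du|.$$
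This function is nondecreasing, and $N(R)=O(R^{1+\alpha})$. Fix $\delta\in(0,1)$ so small that $\sum_{|n|\ge2}\delta^{\alpha n^2}<\delta^{3\alpha}$. We claim that
\begin{equation}\label{decay}
N(\delta R)\le\delta^{3\alpha}N(R)\quad\text{for all large }R.
\end{equation}
Suppose this fails along $R_k\to\infty$. Then $N(R_k)>0$. Apply Lemma 5 to $v_k=(u_\phi-a_k-b_k\cdot Du)/N(R_k)$, where $a_k$, $b_k$ attain the minimum. The terms of the limit with $|n|\le1$ have the form $a+b\cdot DU$. So for large $k$,
$$|v_k-a-R_k^{-\alpha}\,b\cdot Du|<\delta^{3\alpha}$$
on $\partial B_{\delta R_k}$, and by the maximum principle also inside. Thus \eqref{decay} holds at $R_k$, a contradiction.

Iterating \eqref{decay}, we obtain for each large $R$
$$N(R)\le\delta^{3\alpha j}N(\delta^{-j}R)=O(\delta^{(2\alpha-1)j})\to0\quad\text{as }j\to\infty.$$
Hence $u_\phi=a+b\cdot Du$ in $B_R$. Evaluating at the origin gives $a=0$. The vector $b$ does not depend on $R$, because $Du(B_R)$ spans $\R^2$. So $u$ is constant along the vector field $(-x_2,x_1)-b$, which generates the rotations about a point.
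\end{proof}

\end{document}
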